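\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ddiv}{div}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\sZ}{{\mathsf{Z}}}

\title{A monomial basis of $H^0(D)$ on primary Burniat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on a Burniat surface $X$ with $K_X^2=6$, the sections of every line bundle have an explicit basis of monomials in the equations of the twelve ramification curves. Counting these monomials gives a closed formula for $h^p(D)$. This is a short proof of Cho's theorem that $h^p(D)$ can be computed in time $O(d)$, where $d=(D.K_X)$, and it lowers the cost to a bounded number of arithmetic operations. We also give a short proof of Cho's result that $X$ carries no Ulrich line bundle.
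\end{abstract}
\maketitle

\section{Introduction}

Primary Burniat surfaces are the $(\ZZ/2)^2$-covers of the del Pezzo surface of degree $6$ branched along a particular configuration of twelve rational curves. They are of general type, with $p_g=q=0$ and $K^2=6$. An account of their history and moduli is given in \cite{BC}.

Alexeev and Orlov \cite{AO} introduced coordinates on the Picard group of such a surface $X$, and Alexeev \cite{Alexeev} proved, with some computer checks, that the ramification curves generate the semigroup of effective classes. Coughlan \cite[Theorem~2.1 and \S3.1.4]{Coughlan} reduced the cohomology of line bundles on $X$, and on other abelian covers, to cohomology on the del Pezzo surface. Extending formulas of Pardini \cite{Pardini}, he computes the eigensheaves of the direct image, treating torsion through the characters of the maximal abelian cover of $X$. Direct images are also used in \cite{AC} for particular families of divisors. In \cite[Theorem~1.1]{Cho}, Cho gave an algorithm which computes $h^p(D)$ from the coordinates of $D$ in time $O(d)$, where $d=(D.K_X)$. Its verification rests on Alexeev's theorem, Kawamata--Viehweg vanishing, and separate computations for a list of exceptional numerical classes.

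The purpose of this article is to prove Cho's theorem by a single argument valid for all $D$. Our algorithm has the same input and output as Cho's, but it consists of evaluating a closed formula.

\begin{theorem}\label{thm: main}
Let $X$ be a primary Burniat surface. For every $D\in\Pic X$, Algorithm~\ref{alg: main} returns $h^0(D)$, $h^1(D)$ and $h^2(D)$ after a number of arithmetic operations bounded independently of $D$. In particular, it runs in time $O(d)$, where $d=(D.K_X)$.
\end{theorem}

The proof has two steps. In Section~\ref{sec: basis} we show that certain members of $\lvert D\rvert$ supported on the ramification curves give a basis of $H^0(D)$, and in Section~\ref{sec: algorithm} we count them. Beyond the construction of $X$, we quote only the description of $\Pic X$ in \cite{AO}, which is already needed to specify the input.

Two ideas are borrowed. The decomposition under the Galois group comes from \cite{Pardini, Coughlan}. The divisors we count, and the eight candidates used to list them, come from the effectiveness test in \cite[\S3.1]{Cho}, which asks whether at least one such divisor exists. Our observation is that their number is exactly $h^0(D)$. To see this, it is enough to look at invariant members of $\lvert D\rvert$. We therefore compute no eigensheaf or character, use no further cover of $X$, and need no vanishing theorem or induction on the degree. Alexeev's theorem is a consequence of the argument.

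Cho's algorithm was designed for a question on Ulrich bundles. A line bundle $M$ on a surface with a very ample divisor $H$ is \emph{Ulrich} if $M-H$ and $M-2H$ have no cohomology; see \cite{ES}. In Section~\ref{sec: Ulrich}, which is not needed for Theorem~\ref{thm: main}, we shorten the proof of Cho's answer as well.

\begin{theorem}[{\cite[Theorem~1.2]{Cho}}; see Theorem~\ref{thm: Ulrich}]\label{thm: intro Ulrich}
No polarization of a primary Burniat surface admits an Ulrich line bundle.
\end{theorem}

\subsection*{Notations and Conventions}\
\begin{enumerate}
\item We work over $\CC$, and $X$ denotes a primary Burniat surface.
\item Linear and numerical equivalence are written $\sim$ and $\equiv$. Members of $\lvert D\rvert$ are actual divisors. For $E\in\lvert D\rvert$, we write $s_E\in H^0(D)$ for a section with divisor $E$; it is unique up to a scalar.
\item The letter $\sZ$ stands for any of $A,B,C$.
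\item Running time is the number of arithmetic operations and comparisons of integers.
\end{enumerate}

\section{The Burniat configuration and its coordinates}\label{sec: config}

We follow \cite[Section~2]{AO}. Let $\bar X$ be the blow-up of $\mathbb P^2$ at the three coordinate points. Its six $(-1)$-curves form a hexagon $\bar A_0,\bar C_3,\bar B_0,\bar A_3,\bar C_0,\bar B_3$, listed in cyclic order. Take distinct smooth curves
\[
\bar A_1,\bar A_2\in\lvert \bar C_0+\bar A_3\rvert,\qquad
\bar B_1,\bar B_2\in\lvert \bar A_0+\bar B_3\rvert,\qquad
\bar C_1,\bar C_2\in\lvert \bar B_0+\bar C_3\rvert,
\]
no three of which have a common point. Then $\pi\colon X\to\bar X$ is the Galois cover with group $G=(\ZZ/2)^2$ and branch divisors $\sum_i\bar A_i$, $\sum_i\bar B_i$, $\sum_i\bar C_i$. The surface $X$ is smooth, $K_X$ is ample, and $\chi(\mathcal O_X)=1$. The map $\pi$ is \'etale away from the twelve curves, and
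\[
\pi^*\bar\sZ_i=2\sZ_i
\]
with $\sZ_i$ irreducible. In particular, each ramification curve $\sZ_i$ is $G$-invariant, and these curves have the same intersection numbers as the $\bar\sZ_i$. The six curves $\sZ_0,\sZ_3$ are elliptic.

The surface $\bar X$ is toric, and the complement of the hexagon is the torus $\Spec\CC[x^{\pm1},y^{\pm1}]$. We use two elementary consequences (cf.\ \cite[\S3.4]{Fulton}).
\begin{enumerate}
\item[(T1)] The space of sections of a line bundle on $\bar X$ is spanned by sections whose divisors are supported on the hexagon.
\item[(T2)] A rational function on $\bar X$ whose divisor is supported on the hexagon is a constant multiple of a Laurent monomial $x^my^n$.
\end{enumerate}
Indeed, $\CC[x^{\pm1},y^{\pm1}]$ is factorial, so every class is represented by a divisor supported on the hexagon. The sections of this divisor form a torus-stable space of Laurent polynomials, and such a space is spanned by monomials. This gives (T1), while (T2) describes the units of $\CC[x^{\pm1},y^{\pm1}]$.

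The curve $A_0$ meets each of $B_3,C_1,C_2,C_3$ once, and meets no other ramification curve. With $O=A_0\cap B_3$ as origin, these four points form the $2$-torsion subgroup $A_0[2]\subset A_0\simeq\Pic^0A_0$. We identify it with $(\ZZ/2)^2$ by labelling the points $00,\,01,\,11,\,10$, in this order. The same is done on $B_0$ and $C_0$ by rotating the letters $A\mapsto B\mapsto C\mapsto A$. For $D\in\Pic X$, put
\[
d=(D.K_X),\qquad a=(D.A_0),\qquad \alpha=D\vert_{A_0}-aO\in\Pic^0A_0,
\]
and define $(b,\beta)$ and $(c,\gamma)$ in the same way from $B_0$ and $C_0$.

\begin{theorem}[{\cite[Theorem~1 and Table~1]{AO}}]\label{thm: Pic}\
\begin{enumerate}
\item The twelve curves $\sZ_i$ generate the group $\Pic X$.
\item The classes $\alpha,\beta,\gamma$ are always $2$-torsion, and the homomorphism
\[
\Pic X\to\ZZ\oplus\bigl(\ZZ\oplus(\ZZ/2)^2\bigr)^3,\qquad D\mapsto\bigl(d\mid(a\ \alpha)\ (b\ \beta)\ (c\ \gamma)\bigr)
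\]
is injective. Its image is defined by the condition $3\mid d+a+b+c$, and its values on the $\sZ_i$ and on $K_X$ are those in Table~\ref{table: coords}.
\end{enumerate}
\end{theorem}

These are the \emph{truncated symmetric coordinates} of \cite{Cho}. It is convenient to replace $d$ by the integer $\ell=\frac13(d+a+b+c)$. We call $(\ell;a,b,c)$ the \emph{numerical coordinates} of $D$, and $(\alpha,\beta,\gamma)$ its \emph{torsion coordinates}.

\begin{table}[ht]
\[
\begin{array}{c|cc|rrr}
 & d & \ell & a\ \ \alpha & b\ \ \beta & c\ \ \gamma\\ \hline
A_0 & 1 & 0 & -1\ 00 & 0\ 00 & 0\ 00\\
A_1 & 2 & 1 & 0\ 00 & 1\ 01 & 0\ 00\\
A_2 & 2 & 1 & 0\ 00 & 1\ 11 & 0\ 00\\
A_3 & 1 & 1 & 0\ 00 & 1\ 10 & 1\ 00\\ \hline
B_0 & 1 & 0 & 0\ 00 & -1\ 00 & 0\ 00\\
B_1 & 2 & 1 & 0\ 00 & 0\ 00 & 1\ 01\\
B_2 & 2 & 1 & 0\ 00 & 0\ 00 & 1\ 11\\
B_3 & 1 & 1 & 1\ 00 & 0\ 00 & 1\ 10\\ \hline
C_0 & 1 & 0 & 0\ 00 & 0\ 00 & -1\ 00\\
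C_1 & 2 & 1 & 1\ 01 & 0\ 00 & 0\ 00\\
C_2 & 2 & 1 & 1\ 11 & 0\ 00 & 0\ 00\\
C_3 & 1 & 1 & 1\ 10 & 1\ 00 & 0\ 00\\ \hline
K_X & 6 & 3 & 1\ 00 & 1\ 00 & 1\ 00
\end{array}
\]
\caption{Coordinates of the ramification curves and of $K_X$}\label{table: coords}
\end{table}

The divisors $L:=A_3+B_0+C_0$, $A_0$, $B_0$, $C_0$ are pairwise orthogonal, with squares $1,-1,-1,-1$. The divisor $\ell L-aA_0-bB_0-cC_0$ has the same numerical coordinates as $D$, so it differs from $D$ by a torsion class. Hence $D^2=\ell^2-a^2-b^2-c^2$, and the Riemann--Roch theorem becomes
\begin{equation}\label{eq: RR}
2\chi(D)=(\ell-1)(\ell-2)-a(a-1)-b(b-1)-c(c-1).
\end{equation}

\section{Effective divisors and a basis of sections}\label{sec: basis}

\begin{definition}
An effective divisor on $X$ is \emph{standard} if it is supported on the twelve ramification curves, and each of $A_1,A_2,B_1,B_2,C_1,C_2$ occurs in it with multiplicity $0$ or $1$.
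\end{definition}

\begin{theorem}\label{thm: basis}
For every $D\in\Pic X$, the sections $s_E$, where $E$ runs over the standard members of $\lvert D\rvert$, form a basis of $H^0(D)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm: Pic}\,(1), we may represent $D$ by an integral combination of the $\sZ_i$. This divisor is $G$-invariant, so $G$ acts on
\[
H^0(D)=\{f\in\CC(X)^*: D+\ddiv f\geq0\}\cup\{0\}.
\]
As $G$ is finite abelian, $H^0(D)$ is the direct sum of its $G$-eigenspaces. A section $s_E$ lies in an eigenspace if and only if $E$ is $G$-invariant.

\emph{Step 1: the sections span.}
It suffices to express $s_E$ for an invariant $E\in\lvert D\rvert$. Let $R$ be the sum of the ramification curves that have odd multiplicity in $E$. The group $G$ permutes transitively the prime divisors over a given prime divisor of $\bar X$. They therefore have the same multiplicity in $E-R$, and by the choice of $R$ it is divisible by the ramification index. Thus
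\[
E=R+\pi^*\bar E
\]
for an effective divisor $\bar E$ on $\bar X$. By (T1), $s_{\bar E}$ is a linear combination of sections $s_{\bar E_j}$ with $\bar E_j\in\lvert\bar E\rvert$ supported on the hexagon. Pulling back and multiplying by $s_R$, we write $s_E$ as a linear combination of sections with divisors $R+\pi^*\bar E_j$. These divisors are standard.

\emph{Step 2: the sections are independent.}
Standard divisors are invariant, so it suffices to consider those $E$ whose sections lie in one given eigenspace. Fix one of them, say $E_0$. For each such $E$, the function $g_E=s_E/s_{E_0}$ is invariant. Hence $g_E\in\CC(\bar X)$, and
\[
E-E_0=\pi^*\ddiv_{\bar X}g_E .
\]
The multiplicities of $\sZ_1$ and $\sZ_2$ lie in $\{-1,0,1\}$ on the left and are even on the right, so they vanish. Thus $\ddiv_{\bar X}g_E$ is supported on the hexagon, and by (T2), $g_E$ is a constant multiple of a Laurent monomial. Distinct divisors $E$ give distinct monomials, and these are linearly independent.
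\end{proof}

\begin{remark}
In particular, every nonempty complete linear system has a standard member. This recovers Alexeev's theorem \cite{Alexeev} that the $\sZ_i$ generate the semigroup of effective classes.
\end{remark}

\section{The algorithm and its verification}\label{sec: algorithm}

\subsection{Counting standard divisors}
A \emph{candidate} for $D$ is a sum $S$ of distinct curves among the nine curves $\sZ_1,\sZ_2,\sZ_3$ which has the same torsion coordinates as $D$. By Table~\ref{table: coords}, the curves $A_i$ affect only the torsion coordinate $\beta$, the $B_i$ only $\gamma$, and the $C_i$ only $\alpha$. So there are exactly eight candidates $S=S_A+S_B+S_C$, where the two choices for $S_A$, $S_B$, $S_C$ are read off from $\beta$, $\gamma$, $\alpha$, respectively:
\begin{equation}\label{eq: candidates}
\begin{array}{c|cccc}
\text{torsion coordinate} & 00 & 01 & 11 & 10\\ \hline
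\text{first choice of }S_{\sZ} & 0 & \sZ_1 & \sZ_2 & \sZ_3\\
\text{second choice of }S_{\sZ} & \sZ_1+\sZ_2+\sZ_3 & \sZ_2+\sZ_3 & \sZ_1+\sZ_3 & \sZ_1+\sZ_2
\end{array}
\end{equation}

Put $T(n)=\frac12(n+1)(n+2)$ for $n\geq0$, and $T(n)=0$ for $n<0$. Let $F$ be a divisor with numerical coordinates $(\ell;a,b,c)$. We set $\nu(F)=0$ if $\ell$ is odd or $\ell<\max\{a,b,c\}$. Otherwise we set
\begin{equation}\label{eq: nu}
\nu(F)=\sum_{I\subseteq\{1,2,3\}}(-1)^{\lvert I\rvert}\,T\Bigl(\frac\ell2-\sum_{m\in I}r_m\Bigr),
\end{equation}
where $r_1=\lfloor\frac{\ell-a}2\rfloor+1$, $r_2=\lfloor\frac{\ell-b}2\rfloor+1$ and $r_3=\lfloor\frac{\ell-c}2\rfloor+1$.

\begin{proposition}\label{prop: formula}
For every $D\in\Pic X$,
\begin{equation}\label{eq: h0}
h^0(D)=\sum_S\nu(D-S),
\end{equation}
where $S$ runs over the eight candidates for $D$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm: basis}, we have to count the standard members of $\lvert D\rvert$. The standard divisors are exactly the divisors
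\[
E=S+2(iA_3+jB_3+kC_3)+uA_0+vB_0+wC_0,\qquad i,j,k,u,v,w\in\ZZ_{\geq0},
\]
where $S$ is a sum of distinct curves among the $\sZ_1,\sZ_2,\sZ_3$, and this expression is unique. Since $E$ and $S$ have the same torsion coordinates, $E\sim D$ forces $S$ to be a candidate.

Fix a candidate $S$, and let $(\ell;a,b,c)$ be the numerical coordinates of $D-S$. By Theorem~\ref{thm: Pic}\,(2), we have $E\sim D$ if and only if
\[
\ell=2(i+j+k),\qquad a=2(j+k)-u,\qquad b=2(k+i)-v,\qquad c=2(i+j)-w.
\]
These equations determine $u=\ell-a-2i$, $v=\ell-b-2j$ and $w=\ell-c-2k$. So the solutions correspond to the integer triples $(i,j,k)$ with
\begin{equation}\label{eq: triples}
2(i+j+k)=\ell,\qquad 0\leq2i\leq\ell-a,\qquad 0\leq2j\leq\ell-b,\qquad 0\leq2k\leq\ell-c.
\end{equation}
There is no such triple if $\ell$ is odd or $\ell<\max\{a,b,c\}$. Otherwise their number is the coefficient of $t^{\ell/2}$ in
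\[
\prod_{m=1}^3(1+t+\dots+t^{r_m-1})=\frac{(1-t^{r_1})(1-t^{r_2})(1-t^{r_3})}{(1-t)^3}.
\]
As $(1-t)^{-3}=\sum_nT(n)t^n$, this coefficient is $\nu(D-S)$.
\end{proof}

\begin{algorithm}\label{alg: main}
The input is $D\in\Pic X$, given by its coordinates.
\begin{enumerate}
\item List the eight candidates by \eqref{eq: candidates}, and evaluate $h^0(D)$ by \eqref{eq: nu} and \eqref{eq: h0}.
\item Do the same for $K_X-D$, and put $h^2(D)=h^0(K_X-D)$.
\item Evaluate $\chi(D)$ by \eqref{eq: RR}, and put $h^1(D)=h^0(D)+h^2(D)-\chi(D)$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
The output is correct by Proposition~\ref{prop: formula}, Serre duality and the Riemann--Roch theorem. The algorithm evaluates \eqref{eq: RR} once and $\nu$ sixteen times, and each value of $\nu$ is a signed sum of at most eight values of $T$. The number of operations is therefore bounded by an absolute constant.
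\end{proof}

\subsection{Explicit computations}
The following examples can be compared with the literature.

\begin{example}
Let $D=\bigl(14\mid(4\ 01)\ (3\ 11)\ (0\ 01)\bigr)$, so that $\ell=7$. Only the candidates with an odd number of components can contribute:
\[
\begin{array}{l|c|c}
\multicolumn{1}{c|}{S} & \text{numerical coordinates of }D-S & \nu(D-S)\\ \hline
A_2+B_1+C_1 & (4;3,2,-1) & 2\\
(A_1+A_3)+(B_2+B_3)+C_1 & (2;2,1,-3) & 1\\
(A_1+A_3)+B_1+(C_2+C_3) & (2;2,0,-2) & 2\\
A_2+(B_2+B_3)+(C_2+C_3) & (2;1,1,-2) & 1
\end{array}
\]
Thus $h^0(D)=6$. The divisor $K_X-D$ has $\ell<0$, so $h^2(D)=0$. Finally, $\chi(D)=6$ gives $h^1(D)=0$. These are the values used for the divisor $D_2$ in \cite[Theorem~5.6]{Cho}.
\end{example}

\begin{example}
We compute $h^0(K_X+\tau)$ for all $64$ torsion classes $\tau$ at once. Every sum $S$ of distinct curves among the $\sZ_1,\sZ_2,\sZ_3$ is a candidate for exactly one $K_X+\tau$, and it can contribute only if it has one or three components. By \eqref{eq: triples}, each $\sZ_3$ contributes $2$, and each $\sZ_1$ or $\sZ_2$ contributes $1$. A sum of three curves contributes $1$ if it meets all of $A_0,B_0,C_0$, and $0$ otherwise. Five of the nine curves miss $A_0$, and only two miss both $A_0$ and $B_0$, so $\binom93-3\binom53=54$ triples contribute. Hence
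\[
\sum_\tau h^0(K_X+\tau)=3\cdot2+6+54=66.
\]
For the $63$ classes $\tau\neq0$ we have $h^2(K_X+\tau)=0$, and so $h^0(K_X+\tau)\geq\chi(K_X+\tau)=1$. The three classes with torsion coordinates $(10,00,00)$, $(00,10,00)$, $(00,00,10)$ have some $\sZ_3$ as a candidate, so for them $h^0\geq2$. These lower bounds add up to $66$, so all of them are equalities. This is \cite[Proposition~4.7]{Cho}; see also \cite[Lemma~5.6]{MP}.
\end{example}

\section{Application to Ulrich line bundles on $X$}\label{sec: Ulrich}

The coordinates of Section~\ref{sec: config} also lead quickly to Theorem~\ref{thm: intro Ulrich}. As in \cite[Section~5]{Cho}, we combine the equation $\chi(D)=0$ with a degree bound on the elliptic curves. The device of writing $D$ numerically as $K_X$ plus an effective divisor is taken from \cite{Alexeev, Cho}.

We say that $D$ is \emph{acyclic} if $h^p(D)=0$ for all $p$. We call the six elliptic curves $\sZ_0,\sZ_3$ the \emph{edges}, and say that an edge $\Gamma$ is \emph{low} for $D$ if $(D.\Gamma)\in\{0,1\}$. Put
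\[
\ell'=2\ell-a-b-c,\qquad a'=\ell-b-c,\qquad b'=\ell-c-a,\qquad c'=\ell-a-b.
\]
Since $D\equiv\ell L-aA_0-bB_0-cC_0$, the numbers $a',b',c'$ are the degrees of $D$ on $A_3,B_3,C_3$. The degrees on the six edges add up to $d$. Moreover, $d=3\ell'-a'-b'-c'$ and $D^2=\ell'^2-a'^2-b'^2-c'^2$, so \eqref{eq: RR} also holds with primed letters.

\begin{lemma}\label{lem: low}
An acyclic divisor $D$ has at least three low edges. If it has exactly three, then $0\leq d\leq6$.
\end{lemma}

\begin{proof}
Replacing $D$ by $K_X-D$ preserves acyclicity and the set of low edges, and changes $(d,\ell)$ into $(6-d,3-\ell)$. So we may assume $\ell\geq2$. By \eqref{eq: RR},
\begin{equation}\label{eq: chi zero}
(\ell-1)(\ell-2)=a(a-1)+b(b-1)+c(c-1),
\end{equation}
and likewise with primes. Each term on the right is nonnegative. If $\ell=2$, then $a,b,c\in\{0,1\}$, and if $\ell'\in\{1,2\}$, then $a',b',c'\in\{0,1\}$. In both cases three edges are low and $0\leq d\leq6$.

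Now assume $\ell\geq3$ and $\ell'\notin\{1,2\}$. If $\ell'\leq0$, then $s:=a+b+c\geq2\ell$, and by the Cauchy--Schwarz inequality the right side of \eqref{eq: chi zero} is at least
\[
\tfrac13s(s-3)\geq\tfrac23\ell(2\ell-3)>\ell(\ell-2),
\]
which is impossible. Thus $\ell'\geq3$. Equation \eqref{eq: chi zero} also gives $a,b,c\leq\ell-1$. If one of these is an equality, say $a=\ell-1$, then $b,c\in\{0,1\}$, $b'=1-c$ and $c'=1-b$, so four edges are low.

It remains to exclude the case $a,b,c\leq\ell-2$. The nonnegative integers $\ell-2-a$, $\ell-2-b$, $\ell-2-c$ have sum $\ell+\ell'-6\geq\ell-3$. Hence we may write them as $i+u$, $j+v$, $k+w$, with all six integers nonnegative and $i+j+k=\ell-3$. By Table~\ref{table: coords},
\[
E:=iA_3+jB_3+kC_3+uA_0+vB_0+wC_0\equiv D-K_X .
\]
Since $\chi(K_X)=1\neq\chi(D)$, the divisor $E$ contains an edge $\Gamma$. Then $F:=D-(E-\Gamma)\equiv K_X+\Gamma$ has $\chi(F)=1$. Also $h^2(F)=0$, because $((K_X-F).K_X)=-1$. So $\lvert F\rvert$ is nonempty, and therefore so is $\lvert D\rvert$, a contradiction.
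\end{proof}

\begin{theorem}[{\cite[Theorem~5.5]{Cho}}]\label{thm: Ulrich}
If $H$ is ample and base point free, then $D$ and $D-H$ are never both acyclic.
\end{theorem}

\begin{proof}
Suppose they are. By Serre duality, $D^*:=K_X+H-D$ is acyclic as well. A line bundle of degree $1$ on an elliptic curve has a base point, so $(H.\Gamma)\geq2$ for every edge $\Gamma$. Hence
\[
(D.\Gamma)+(D^*.\Gamma)\geq3 .
\]
In particular, no edge is low for both $D$ and $D^*$. By Lemma~\ref{lem: low}, each of them has exactly three low edges, and $(D.K_X)+(D^*.K_X)\leq12$. But summing the displayed inequality over the six edges gives $(D.K_X)+(D^*.K_X)\geq18$.
\end{proof}

Theorem~\ref{thm: intro Ulrich} follows, since an Ulrich line bundle $M$ for $H$ would make $D=M-H$ and $D-H$ acyclic.

\end{document}
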